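\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{\operatorname{tr}}

\title{On closed orbits of pseudo-Anosov flows and their geodesic representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

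\begin{abstract}
We prove that every pseudo-Anosov flow on a closed oriented hyperbolic 3-manifold has infinitely many closed orbits that are not isotopic to geodesics. For Anosov flows and suspension flows, all but an exponentially small proportion of the closed orbits of period at most $T$ are at least $cT^2$ crossing changes away from their geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented hyperbolic 3-manifold and let $\phi$ be a pseudo-Anosov flow on $M$. This includes Anosov flows, which we take to be smooth. Every closed orbit $\gamma$ is freely homotopic to a unique closed geodesic $\gamma^*$. A \emph{crossing} of a homotopy $H:S^1\times[0,1]\to M$ is a pair $(t,\{x,y\})$ with $t<1$, $x\neq y$ and $H(x,t)=H(y,t)$. The \emph{crossing distance} $\crs(\gamma)$ is the least number of crossings of a homotopy from $\gamma$ to $\gamma^*$. It vanishes if $\gamma$ is isotopic to $\gamma^*$, and in general it bounds from below the number of crossing changes needed to pass from one curve to the other.

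Closed orbits resemble geodesics in many respects. The following results describe how far the resemblance is known to go.

\begin{itemize}
\item[(i)] Suspension flows \cite{CT}, flows without perfect fits \cite{Fe2} and non-$\R$-covered Anosov flows \cite{Fe3} on $M$ are quasigeodesic. The $\R$-covered Anosov flows are not \cite{Fe1}.
\item[(ii)] Lifts of closed orbits to $\HH$ are unknotted. For an $\R$-covered Anosov flow with transversely orientable stable foliation, freely homotopic closed orbits are isotopic \cite{BF}.
\item[(iii)] Many closed orbits of Anosov flows have hyperbolic complement, as simple closed geodesics do \cite{FPS}.
\item[(iv)] Zeghib showed that $M$ has no continuous foliation by geodesics \cite{Ze}. So the orbits cannot all be straightened at once. This leaves open whether they can be straightened one at a time.
\item[(v)] Parlak and Segerman found by computer some closed orbits of \emph{drilled} flows, in cusped manifolds, that are not isotopic to geodesics. They point out that it is not straightforward to pass from these experiments to closed manifolds \cite[Section 10]{PS}.
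\end{itemize}

The closed case is the subject of this paper:\\

\textit{Must a pseudo-Anosov flow on a closed hyperbolic 3-manifold have closed orbits that are not isotopic to geodesics, and how common are they?}\\

We know of no earlier theorem producing such orbits. Our first result shows that they exist for every flow.

\begin{restatable*}{theorem}{Existence}
\label{theorem:existence}
Let $\phi$ be a pseudo-Anosov flow on a closed oriented hyperbolic 3-manifold. There are $c,\kappa>0$ such that, for every sufficiently large $T$, at least $e^{\kappa T}$ closed orbits $\gamma$ of period at most $T$ satisfy $\crs(\gamma)\geq cT^2$. In particular, infinitely many closed orbits are not isotopic to geodesics.
\end{restatable*}

For all the flows in (i), including the $\R$-covered ones, one visit to a suitable flow box is enough to prevent an isotopy. For an open set $U\subset M$, let $t_U(\gamma)$ be the time that $\gamma$ spends in $U$ during one period.

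\begin{restatable*}{theorem}{Boxtheorem}
\label{theorem:box}
Let $\phi$ be an Anosov flow, or a quasigeodesic pseudo-Anosov flow, on a closed oriented hyperbolic 3-manifold $M$. There are a nonempty open set $U\subset M$ and $c>0$ such that every closed orbit $\gamma$ satisfies
\[ \crs(\gamma)\geq c\, t_U(\gamma)^2. \]
In particular, the union of the closed orbits that are isotopic to geodesics is nowhere dense.
\end{restatable*}

Counting orbits gives the following consequence.

\begin{restatable*}{corollary}{Genericcor}
\label{cor:generic}
Let $\phi$ be an Anosov flow, or the suspension flow of a pseudo-Anosov homeomorphism, on a closed oriented hyperbolic 3-manifold. There are $c,\kappa>0$ such that, for every sufficiently large $T$, the proportion of closed orbits with $\crs(\gamma)<cT^2$ among those of period at most $T$ is at most $e^{-\kappa T}$.
\end{restatable*}

The proofs compare two ways of twisting about an orbit. In Section~\ref{section:angle} we measure the angle through which one line in $\HH$ turns about another, using the infinite cyclic covering branched along the latter. For disjoint geodesics this angle is less than $\pi$ in absolute value. In Section~\ref{section:formula} we show that an orbit which follows a periodic orbit for $n$ turns acquires the angle $n\tau$, up to a constant (Theorem~\ref{theorem:twisting}). The number $\tau/2\pi$ plays the role of a fractional Dehn twist coefficient \cite{HKM}, and modulo $2\pi$ the number $\tau$ is the rotation angle of the hyperbolic holonomy. An argument with traces finds a periodic orbit for which it is nonzero. The theorems are deduced in Section~\ref{section:proofs}, and Section~\ref{section:applications} contains the applications.

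\section{Preliminaries}

This section collects what we need about Kleinian groups and orbit spaces.

\subsection{The group}

Write $M=\HH/\Gamma$ with $\Gamma<\mathrm{PSL}_2(\mathbb C)$, and let $d$ be the hyperbolic distance. We identify $X=\HH\cup S^2$ with the closed unit ball of $\R^3$. Uniform convergence in $X$ refers to the Euclidean metric.

A nontrivial $g\in\Gamma$ has an attracting fixed point $g^+$ and a repelling fixed point $g^-$ on $S^2$. In a M\"obius coordinate with $g^-=0$ and $g^+=\infty$ it acts by $z\mapsto\lambda(g)z$. The number $\lambda(g)$ is the \emph{multiplier}, and $(\tr g)^2=\lambda(g)+2+\lambda(g)^{-1}$. The following facts are classical \cite{Ma}.

\begin{itemize}
\item[(K1)] Two nontrivial elements with a common fixed point lie in a cyclic subgroup.
\item[(K2)] $\Gamma$ preserves no circle in $S^2$, and it acts properly discontinuously on the space of triples of distinct points of $S^2$.
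\item[(K3)] Suppose that $g$ and $h$ have no common fixed point. Then $(g^nh^n)^+\to g^+$ and $(g^nh^n)^-\to h^-$ as $n\to\infty$. For large $N$, the elements $g^N$ and $h^N$ freely generate a subgroup whose orbit map to $\HH$ is a quasi-isometric embedding.
\end{itemize}

\subsection{The orbit space}

We also write $\phi$ for the lifted flow on $\HH$. Let $\cO$ be its space of orbits and $\pi:\HH\to\cO$ the projection. For (F1)--(F3) see \cite{Ba,Fe1,FM} or the book \cite{BM}.

\begin{itemize}
\item[(F1)] $\cO$ is a plane. There is a continuous section $\sigma:\cO\to\HH$, and $(o,t)\mapsto\phi_t\sigma(o)$ is a homeomorphism $\cO\times\R\to\HH$.
\item[(F2)] $\cO$ carries $\Gamma$-invariant stable and unstable foliations, whose singular points form a closed discrete set. A stable leaf meets an unstable leaf at most once. Up to reparametrization, orbits in one stable (resp.~unstable) leaf are forward (resp.~backward) asymptotic.
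\item[(F3)] A point $o\in\cO$ has nontrivial stabilizer exactly when it is a lift of a closed orbit; we then call it \emph{periodic}. The stabilizer is generated by the element $g_o$ that translates $o$ forward by one period. If $o$ is not singular, then $g_o^2$ preserves the four half-leaves at $o$. Moreover, $g_o^2$ contracts the unstable leaf towards $o$, and $g_o^{-2}$ contracts the stable leaf towards $o$.
\item[(F4)] Since $M$ is atoroidal, $\phi$ has a dense orbit and its closed orbits are dense \cite{Br,Mo}.
\end{itemize}

A \emph{rectangle} $R\subset\cO$ is an embedded closed square without singular points on which the two foliations are the vertical and horizontal ones. Let $I$ and $J$ be the sets of stable and unstable leaves that meet $R$. By (F2) they are intervals, and we write $R=I\times J$, where $(s,u)$ is the intersection point of the leaves $s$ and $u$.

\begin{lemma}\label{lemma:rectangle}
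Let $o=(s,u)\in\Int R$ be periodic, and let $f=g_o^{2k}$ with $k\geq1$.
\begin{enumerate}
\item $f$ induces a continuous increasing map $I\to\Int I$ that moves every leaf towards $s$, and the intervals $f^nI$ shrink to $s$. The same holds for $f^{-1}$, $J$ and $u$.
\item Any nonempty product of such elements, for various $o$ and $k$, is a nontrivial power of $g_{o'}$ for some periodic $o'\in\Int R$.
\item If $o'\in\Int R$ is periodic and $o'\neq o$, then $g_o$ and $g_{o'}$ have no common fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify $I$ with the segment $u\cap R$ and $J$ with $s\cap R$, and apply (F3).

(2) Such a product $w$ maps $I$ continuously into $\Int I$, and $w^{-1}$ maps $J$ continuously into $\Int J$. Hence $w\neq1$, and $w$ fixes a leaf in $\Int I$ and a leaf in $\Int J$. It therefore fixes their intersection point $o'$.

(3) Otherwise, by (K1), some $g_o^{2k}$ with $k\geq1$ fixes $o'$. By (1) it fixes only one leaf of $I$ and one leaf of $J$, so $o'=o$.
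\end{proof}

\subsection{Ends of orbits}

An \emph{arc} is a continuous map $A:[-\infty,\infty]\to X$ with $A(\R)\subset\HH$ whose \emph{endpoints} $A^\pm=A(\pm\infty)$ lie in $S^2$. It need not be injective. For example, a periodic orbit $o$ extends to an arc with $o^\pm=g_o^\pm$.

\begin{definition}
A set $Z\subset\cO$ has \emph{continuous ends} if $(o,t)\mapsto\phi_t\sigma(o)$ extends to a continuous map $Z\times[-\infty,\infty]\to X$ that sends $Z\times\{\pm\infty\}$ into $S^2$.
\end{definition}

In this case each $o\in Z$ is an arc, and it depends continuously on $o$ in the uniform topology.

Since $M$ is compact, there is $C_0$ with $d(p,\phi_tp)\leq C_0(|t|+1)$ for all $p$ and $t$. We call $Z$ \emph{quasigeodesic} if there is $K$ with $d(p,\phi_tp)\geq|t|/K-K$ for all $p\in\pi^{-1}(Z)$ and all $t$. The flow is quasigeodesic if $\cO$ is.

\begin{lemma}\label{lemma:QG}
A quasigeodesic set has continuous ends.
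\end{lemma}

\begin{proof}
By the Morse lemma there is $K'$ such that, for $t'\geq t\geq0$, the Gromov product of $\phi_tp$ and $\phi_{t'}p$ based at $p$ is at least $t/K-K'$. So $\phi_tp$ converges to a point of $S^2$ as $t\to\infty$, locally uniformly in $p\in\pi^{-1}(Z)$. The same holds as $t\to-\infty$.
\end{proof}

For Anosov flows we use the following theorem of Fenley \cite[Theorem 12.3]{Fe3}; the $\R$-covered case is covered by \cite[Theorem G]{Fe2}. Recall that the lifted weak leaves are Gromov hyperbolic in their path metrics.\\

\noindent
{\em For an Anosov flow on a closed hyperbolic 3-manifold, the inclusion of each lifted weak stable or unstable leaf $L$ extends to a continuous map $L\cup\partial L\to X$ that sends $\partial L$ into $S^2$.}

\begin{proposition}\label{prop:ends}
If $\phi$ is Anosov or quasigeodesic, then $\cO$ has continuous ends.
\end{proposition}

\begin{proof}
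By Lemma~\ref{lemma:QG} we may assume that $\phi$ is Anosov. Fix $p\in\HH$ and let $L$ be its weak unstable leaf. A function on $L$ that is constant on strong unstable leaves and increases at unit rate along the flow is Lipschitz. So the orbits in $L$ are uniform quasigeodesics of $L$. The proof of Lemma~\ref{lemma:QG}, applied in $L$, extends the flow continuously to $L\times[0,\infty]\to L\cup\partial L$. By Fenley's theorem we obtain a continuous map $L\times[0,\infty]\to X$.

Each $p'$ near $p$ lies on the local strong stable manifold of a point $q(p')\in L$, where $q$ is continuous and $q(p)=p$. On a small neighborhood of $p$ we have $d(\phi_tp',\phi_tq(p'))\leq1$ for all $t\geq0$. Sequences at bounded hyperbolic distance have the same limits in $S^2$. Hence the forward limits exist, and the extension is continuous at $(p,\infty)$. For $t\to-\infty$, exchange the two foliations.
\end{proof}

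\section{Branched coverings and the linking angle}\label{section:angle}

We define a real invariant of a pair of disjoint arcs and use it to bound $\crs(\gamma)$ from below.

\subsection{Definition of the linking angle}

Let $A$ be an arc with $A^+\neq A^-$. Close it to a loop $\widehat A$ in $S^3=\R^3\cup\{\infty\}$ by adding the radial rays from $A^\pm$ to $\infty$. Choose a M\"obius coordinate $z$ on $S^2$ with $z(A^-)=0$ and $z(A^+)=\infty$.

The arc $A$ is homotopic to a geodesic through arcs with the same endpoints. So, with a suitable sign convention, the linking number of $\widehat A$ with a loop in $S^2\setminus\{A^\pm\}$ is the winding number of that loop about $z=0$. The homomorphism $\lk(\widehat A,-)$ defines an infinite cyclic covering of $X$ branched along $A$, and $\arg z$ is single valued on the preimage of $S^2\setminus\{A^\pm\}$.

\begin{definition}
Let $c$ be a path in $X\setminus A$ with both ends on $S^2$. The \emph{linking angle} $\theta_A(c)\in\R$ is the difference between the values of $\arg z$ at the final and initial points of a lift of $c$. Explicitly, if $c'$ is a path in $S^2\setminus\{A^\pm\}$ with the same initial and final points as $c$, then
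\begin{equation}\label{eq:angle}
\theta_A(c)=\int_{c'}d\arg z+2\pi\lk\bigl(\widehat A,\ c\cdot(c')^{-1}\bigr).
\end{equation}
\end{definition}

The right-hand side does not depend on $c'$ or on the choice of $z$.

\begin{lemma}\label{lemma:angle}
\begin{enumerate}
\item $\theta_A$ is additive under concatenation and invariant under homotopy in $X\setminus A$ relative to the endpoints. If $c$ runs from $p$ to $q$, then $\theta_A(c)\equiv\arg\bigl(z(q)/z(p)\bigr)\pmod{2\pi}$.
\item $\theta_{fA}(fc)=\theta_A(c)$ for $f\in\Gamma$.
\item $\theta_A(c)$ is continuous in $(A,c)$ for the uniform topology.
\item Let $A$ and $B$ be geodesics with four distinct endpoints. They meet if and only if $z(B^+)/z(B^-)$ is a negative real number. If they do not meet, then $|\theta_A(B)|<\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2) follow from (\ref{eq:angle}), since $f$ extends to an orientation-preserving homeomorphism of $S^3$ and the choice of closing path outside $X$ does not affect linking numbers.

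(3) After a small perturbation of $(A,c)$, extend $c'$ by two short paths in $S^2$. The linking number in (\ref{eq:angle}) is unchanged, and the integral changes by a small amount.

(4) In the upper half-space model, $A$ is the vertical axis and $B$ is the semicircle over the segment from $z(B^-)$ to $z(B^+)$. They meet exactly when this segment contains $0$. If it does not, vertical projection is a homotopy in $X\setminus A$ from $B$ to the segment, along which $\arg z$ changes by less than $\pi$.
\end{proof}

\subsection{Clasped pairs}

\begin{definition}
A pair $(A,B)$ of disjoint arcs with four distinct endpoints is \emph{clasped} if
\[ |\theta_A(B)|>\pi \quad\mbox{and}\quad \theta_A(B)\notin\pi+2\pi\Z. \]
\end{definition}

By Lemma~\ref{lemma:angle}(3) this is an open condition. The next proposition sorts the crossings of a homotopy by pairs of lifts. This is a standard device, used for instance to define algebraic self-linking numbers of knots \cite{Sc}.

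\begin{proposition}\label{prop:obstruction}
Let $\gamma$ be a closed orbit. Then $\crs(\gamma)$ is at least the number of $\Gamma$-orbits of unordered pairs $\{A,B\}$ of lifts of $\gamma$ such that $(A,B)$ is clasped.
\end{proposition}

\begin{proof}
Let $H$ be a homotopy from $\gamma$ to $\gamma^*$, and let $(A,B)$ be a clasped pair of lifts. Lift $H$ to homotopies $A_t$ and $B_t$ starting at $A$ and $B$. They are equivariant under $g_A$ and $g_B$ respectively. So they are continuous families of arcs with constant endpoints, and $A_1$ and $B_1$ are geodesics. Since $\theta_A(B)\notin\pi+2\pi\Z$, parts (1) and (4) of Lemma~\ref{lemma:angle} show that $A_1$ and $B_1$ are disjoint and $|\theta_{A_1}(B_1)|<\pi$.

Suppose that $A_t$ and $B_t$ are disjoint for all $t<1$. Then $\theta_{A_t}(B_t)$ is continuous on $[0,1]$ and constant modulo $2\pi$. Hence it is constant, which contradicts $|\theta_A(B)|>\pi$.

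So $A_t$ meets $B_t$ for some $t<1$, at a point $p$ lying over $H(x,t)=H(y,t)$. The lifts through $p$ of the paths $H(x,-)$ and $H(y,-)$ start on $A$ and $B$ respectively. These orbits are disjoint, so $x\neq y$ and $(t,\{x,y\})$ is a crossing. The same description recovers $\{A,B\}$ from the crossing up to the action of $\Gamma$. Thus different $\Gamma$-orbits of pairs give different crossings.
\end{proof}

\begin{remark}
The obstruction has nothing to do with self-intersections of $\gamma^*$. The geodesics $A_1$ and $B_1$ are a positive distance apart. So the same proof shows that an orbit with a clasped pair of lifts is not isotopic to any knot sufficiently $C^0$-close to $\gamma^*$.
\end{remark}

\section{The twisting formula}\label{section:formula}

In this section $\phi$ is an arbitrary pseudo-Anosov flow on $M$. We construct one clasped pair of orbits.

\subsection{A periodic orbit whose holonomy rotates}

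The following is a semigroup version of the classical fact that a non-elementary Kleinian group with real traces preserves a circle.

\begin{proposition}\label{prop:nonreal}
There is a nonsingular periodic $\alpha\in\cO$ with $\lambda(g_\alpha)\notin\R$.
\end{proposition}

\begin{proof}
Suppose that all these multipliers are real, and fix a rectangle $R$. By (F4) its interior contains infinitely many periodic points. By Lemma~\ref{lemma:rectangle}(3) the endpoints of these points are all distinct.

\begin{claim}\label{claim:two}
If $o,o'\in\Int R$ are distinct periodic points, then their four endpoints lie on a circle.
\end{claim}

\begin{proof}
The elements $f=g_o^2$ and $h=g_{o'}^2$ have positive multipliers. After a conjugation,
\[
f=\begin{pmatrix}\mu&0\\0&\mu^{-1}\end{pmatrix},\qquad
h=P\begin{pmatrix}\nu&0\\0&\nu^{-1}\end{pmatrix}P^{-1},\qquad
P=\begin{pmatrix}p&q\\r&s\end{pmatrix}\in\mathrm{SL}_2(\mathbb C),
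\]
with $\mu,\nu>1$. Put $\zeta=ps$, so that $qr=\zeta-1$. Multiplying out gives
\[
\tr(f^nh^n)=E_n+\zeta(D_n-E_n),\qquad D_n=(\mu\nu)^n+(\mu\nu)^{-n},\quad E_n=(\mu/\nu)^n+(\nu/\mu)^n .
\]
Here $D_n>E_n>0$ for $n\geq1$, and $E_n/D_n\to0$. By Lemma~\ref{lemma:rectangle}(2) and our assumption, $f^nh^n$ has real multiplier, so the square of its trace is real.

If $\zeta\notin\R$, the trace is not real and must be purely imaginary. Then $\operatorname{Re}\zeta=-E_n/(D_n-E_n)$ for all $n\geq1$. This is impossible, because the right-hand side is nonzero and tends to $0$. Hence $\zeta\in\R$. The fixed points $p/r$ and $q/s$ of $h$ have the real ratio $\zeta/(\zeta-1)$, so they lie on a circle through $0$ and $\infty$.
\end{proof}

\begin{claim}\label{claim:all}
There is a unique circle $C(R)$ that contains both endpoints of all but finitely many periodic points of $\Int R$.
\end{claim}

\begin{proof}
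Let $o_1,\dots,o_4\in\Int R$ be distinct periodic points and put $f_i=g_{o_i}^2$. By Lemma~\ref{lemma:rectangle}(2), the elements $f_1^nf_2^n$ and $f_3^nf_4^n$ fix periodic points of $\Int R$. By (K3) the endpoints of these two points converge to $\{o_1^+,o_2^-\}$ and $\{o_3^+,o_4^-\}$. Applying Claim~\ref{claim:two} and letting $n\to\infty$, we find that $o_1^+,o_2^-,o_3^+,o_4^-$ lie on a circle.

Now fix five distinct periodic points $o_1,\dots,o_5\in\Int R$, and let $C$ be the circle through $o_1^+,o_2^-,o_3^+$. Then $o^-\in C$ for every periodic $o\in\Int R\setminus\{o_1,o_2,o_3\}$. In particular $C$ is also the circle through $o_1^+,o_4^-,o_5^-$. Hence $o^+\in C$ for every periodic $o\in\Int R\setminus\{o_1,o_4,o_5\}$. Uniqueness holds because there are infinitely many distinct endpoints.
\end{proof}

If the interiors of two rectangles meet, they share infinitely many periodic points, so their circles coincide. The nonsingular part of $\cO$ is connected and is covered by interiors of rectangles. Therefore $C(R)$ does not depend on $R$. As $C(fR)=fC(R)$ for $f\in\Gamma$, this contradicts (K2).
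\end{proof}

\subsection{A quasigeodesic horseshoe}

Fix $\alpha$ as in Proposition~\ref{prop:nonreal}, and a rectangle $R=I\times J$ with $\alpha=(s_0,u_0)\in\Int R$. Choose a periodic point $\beta\in\Int R$ on neither $s_0$ nor $u_0$. Put $a=g_\alpha^{2N}$ and $b=g_\beta^{2N}$, with $N$ chosen so that:
\begin{itemize}
\item[(H1)] $aI\cap bI=\emptyset$ and $a^{-1}J\cap b^{-1}J=\emptyset$;
\item[(H2)] $a$ and $b$ freely generate a subgroup whose orbit map is a quasi-isometric embedding;
\item[(H3)] $\lambda(a)$ is not a positive real number.
\end{itemize}
By Lemma~\ref{lemma:rectangle} and (K3), the first two conditions hold for all large $N$. Since $\lambda(g_\alpha)^2$ is not a positive real number, (H3) holds for at least one of any two consecutive values of $N$.

Given a sequence $(f_k)_{k\in\Z}$ in $\{a,b\}$, define $w_k\in\Gamma$ by $w_0=1$ and $w_k=w_{k-1}f_k$. We say that $o\in\cO$ \emph{follows} the sequence if $o\in w_kR$ for all $k$. By Lemma~\ref{lemma:rectangle}(1), this means that $o=(s,u)\in R$ with
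\begin{equation}\label{eq:follow}
s\in f_1f_2\cdots f_kI\quad\mbox{and}\quad u\in f_0^{-1}f_{-1}^{-1}\cdots f_{1-k}^{-1}J\qquad\mbox{for all }k\geq1.
\end{equation}
By (H1) a point follows at most one sequence. If $o$ follows $(f_k)$, then $w_i^{-1}o$ follows $(f_{k+i})$. Let $Z_0\subset R$ be the set of points that follow some sequence.

\begin{lemma}\label{lemma:horseshoe}
$Z_0$ is quasigeodesic, and so it has continuous ends.
\end{lemma}

\begin{proof}
Let $o$ follow $(f_k)$. The point $p_k=w_k\sigma(w_k^{-1}o)$ lies on the orbit $o$; write $p_k=\phi_{t_k}\sigma(o)$. For $f\in\{a,b\}$, the flow time from $\sigma(o')$ to $f\sigma(f^{-1}o')$ is a continuous function of $o'$ in the compact set $R\cap fR$. So there is $T_0$, independent of $o$, with
\begin{equation}\label{eq:time}
|t_k-t_{k-1}|\leq T_0\qquad\mbox{for all }k.
\end{equation}
The element $w_k^{-1}w_l$ is a reduced word of length $|k-l|$, and $p_k\in w_k\sigma(R)$. By (H2) there is $K_0$, independent of $o$, with $d(p_k,p_l)\geq|k-l|/K_0-K_0$.

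Since also $d(p_k,p_l)\leq C_0(|t_k-t_l|+1)$, the map $k\mapsto t_k$ is a quasi-isometric embedding $\Z\to\R$. Its image is therefore unbounded in both directions, and by (\ref{eq:time}) every real number is within $T_0$ of some $t_k$. If $t$ and $t'$ are within $T_0$ of $t_k$ and $t_l$, then $|t-t'|\leq(|k-l|+2)T_0$ and
\[ d\bigl(\phi_t\sigma(o),\phi_{t'}\sigma(o)\bigr)\geq|k-l|/K_0-K_0-2C_0(T_0+1). \]
This is the required estimate. The last assertion follows from Lemma~\ref{lemma:QG}.
\end{proof}

\subsection{Twisting about $\alpha$}

Put $s_1=bs_0\in I$ and $u_1=b^{-1}u_0\in J$. By (H1), $s_1\neq s_0$ and $u_1\neq u_0$. For $n\geq0$ consider the points
\[
x=(s_0,u_1),\qquad y=(s_1,u_0),\qquad o_n=(a^ns_1,u_1),\qquad o_n'=a^{-n}o_n=(s_1,a^{-n}u_1).
\]
By (\ref{eq:follow}) they lie in $Z_0$, as does $\alpha$. We have $o_n\to x$ and $o_n'\to y$. The leaves $u_1$ and $s_1$ contain the periodic points $b^{-1}\alpha$ and $b\alpha$ respectively, so (F2) gives
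\begin{equation}\label{eq:endpoints}
o_n^-=x^-=b^{-1}a^-,\qquad (o_n')^+=y^+=ba^+,\qquad o_n^+=a^ny^+ .
\end{equation}
The points $x^-$ and $y^+$ are fixed by $b^{-1}ab$ and $bab^{-1}$ respectively. By (H2) and (K1), neither is equal to $a^+$ or $a^-$. In particular the arc $o_n$ is disjoint from the arc $\alpha$.

\begin{theorem}[Twisting formula]\label{theorem:twisting}
There are $\theta_0,\tau\in\R$, with $\tau\equiv\arg\lambda(a)\pmod{2\pi}$, such that
\[ \theta_\alpha(o_n)=\theta_0+n\tau \]
for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Let $Q=[s_0,s_1]\times[u_0,u_1]\subset R$ be the rectangle with opposite corners $x$ and $y$. The point $\alpha$ is a corner of $Q$, so by (F1) the set $W=\pi^{-1}(Q\setminus\{\alpha\})$ is a simply connected subset of $X\setminus\alpha$.

Let $r^-$ be the part of the arc $x$ from $x^-$ to $\sigma(x)$, and let $r^+$ be the part of the arc $y$ from $\sigma(y)$ to $y^+$. Both are compact and disjoint from the arc $\alpha$. For $n\geq0$ we have $a^ny=(a^ns_1,u_0)\in Q\setminus\{\alpha\}$. Choose a path $c_n$ in $W$ from $\sigma(x)$ to $a^n\sigma(y)$, and put
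\[ B_n=r^-\cdot c_n\cdot a^nr^+ . \]
The homotopy class of $B_n$ in $X\setminus\alpha$ does not depend on the choice of $c_n$.\\

\noindent
{\bf Step 1:} The angles $\theta_\alpha(B_n)$ form an arithmetic progression.\\

\noindent
Choose a path $e$ from $\sigma(y)$ to $a\sigma(y)$ that lies over the segment $(s_0,s_1]\times\{u_0\}$. Since $a$ maps this segment into itself, $a^ne\subset W$ for all $n\geq0$. So we may take $c_{n+1}=c_n\cdot a^ne$. Then $B_{n+1}$ is homotopic in $X\setminus\alpha$ to $B_n\cdot a^nE$, where
\[ E=(r^+)^{-1}\cdot e\cdot ar^+ \]
is a path from $y^+$ to $ay^+$. Put $\tau=\theta_\alpha(E)$. The element $a$ preserves $\alpha$, so Lemma~\ref{lemma:angle}(1) and (2) give
\[ \theta_\alpha(B_{n+1})=\theta_\alpha(B_n)+\tau,\qquad \tau\equiv\arg\frac{z(ay^+)}{z(y^+)}=\arg\lambda(a)\pmod{2\pi}. \]
Put $\theta_0=\theta_\alpha(B_0)$.\\

\noindent
{\bf Step 2:} For large $n$, the arc $o_n$ is homotopic to $B_n$ in $X\setminus\alpha$ relative to its endpoints.\\

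\noindent
Let $r_n^-$ be the part of $o_n$ from $x^-$ to $\sigma(o_n)$, and let $r_n^+$ be the part of $o_n'$ from $\sigma(o_n')$ to $y^+$; here we use (\ref{eq:endpoints}). Define
\[ \delta_n^-=\sigma\bigl([s_0,a^ns_1]\times\{u_1\}\bigr),\qquad \delta_n^+=\sigma\bigl(\{s_1\}\times[u_0,a^{-n}u_1]\bigr), \]
oriented from $\sigma(x)$ to $\sigma(o_n)$ and from $\sigma(o_n')$ to $\sigma(y)$ respectively. Their diameters tend to $0$. By Lemma~\ref{lemma:horseshoe}, $r_n^\pm\to r^\pm$ uniformly. The paths $r^\pm$ are at positive Euclidean distance from $\alpha$. So for large $n$, linear interpolation in the ball $X$ gives homotopies in $X\setminus\alpha$, relative to the endpoints,
\[ r_n^-\simeq r^-\cdot\delta_n^-,\qquad r_n^+\simeq\delta_n^+\cdot r^+ . \]
Let $m_n$ be the path along the orbit $o_n$ from $\sigma(o_n)$ to $a^n\sigma(o_n')$. Applying $a^n$ to the second homotopy, we obtain
\[ o_n\simeq r_n^-\cdot m_n\cdot a^nr_n^+\simeq r^-\cdot\bigl(\delta_n^-\cdot m_n\cdot a^n\delta_n^+\bigr)\cdot a^nr^+ . \]
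The paths $\delta_n^-$ and $m_n$ lie in $W$. So does $a^n\delta_n^+$, which lies over $\{a^ns_1\}\times[u_0,u_1]$. Thus the path in parentheses is a valid choice of $c_n$.
\end{proof}

\begin{corollary}\label{cor:clasped}
There is $n\geq1$ such that $(\alpha,o_n)$ is clasped.
\end{corollary}

\begin{proof}
By (H3), $\tau\notin2\pi\Z$. Hence $|\theta_\alpha(o_n)|\to\infty$, and for large $n$ two consecutive values of $\theta_\alpha(o_n)$ cannot both lie in $\pi+2\pi\Z$. By (\ref{eq:endpoints}) we have $o_n^\pm\notin\{a^+,a^-\}$ and $o_n^+\to a^+\neq x^-=o_n^-$. So the four endpoints are distinct for large $n$.
\end{proof}

\section{Lower bounds on the crossing distance}\label{section:proofs}

Fix $n$ as in Corollary~\ref{cor:clasped}. For a closed orbit $\gamma$ and a set $V\subset\cO$, let $N_V(\gamma)$ be the number of lifts of $\gamma$ that belong to $V$.

Every point of $\cO$ has an open neighborhood $V$ such that, for some $\varepsilon>0$, the box $\phi_{(-\varepsilon,\varepsilon)}\sigma(V)$ projects injectively to $M$. If $U$ is the image of this box, then
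\begin{equation}\label{eq:box}
t_U(\gamma)=2\varepsilon N_V(\gamma).
\end{equation}
Covering $R$ by finitely many such sets, we see that $N_R(\gamma)$ is at most a constant times the period of $\gamma$.

\begin{proposition}\label{prop:product}
Suppose that $Z\supset Z_0$ has continuous ends. There are open neighborhoods $V_1$ of $\alpha$ and $V_2$ of $o_n$ in $\cO$, and $c_0>0$, such that every closed orbit $\gamma$ satisfies
\[ \crs(\gamma)\geq c_0\,N_{V_1\cap Z}(\gamma)\,N_{V_2\cap Z}(\gamma). \]
\end{proposition}

\begin{proof}
Choose four disjoint closed disks in $S^2$ about the endpoints of $\alpha$ and $o_n$. Being clasped is an open condition and $Z$ has continuous ends. So we can choose disjoint $V_1$ and $V_2$ such that every $(A,B)\in(V_1\cap Z)\times(V_2\cap Z)$ is clasped and has its four endpoints in the corresponding four disks.

The ordered triples of points that lie in three different disks form a compact set of distinct triples. By (K2), the set $F$ of elements of $\Gamma$ that carry one such triple to another is finite. If $f\in\Gamma$ carries one of the pairs $\{A,B\}$ above to another, then $f\in F$. Hence each $\Gamma$-orbit contains at most $|F|$ of these pairs, and Proposition~\ref{prop:obstruction} gives the inequality with $c_0=1/|F|$.
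\end{proof}

\Existence

\begin{proof}
Apply Proposition~\ref{prop:product} with $Z=Z_0$. As $m\to\infty$, the rectangles
\[ a^mI\times a^{-m}J\qquad\mbox{and}\qquad a^nba^mI\times b^{-1}a^{-m}J \]
shrink to $\alpha$ and $o_n$ respectively. Fix $m\geq1$ so that they lie in $V_1$ and $V_2$, and put $v=a^mba^nba^{2m}$.

Suppose that $o$ follows a sequence in which the word $v$ occurs. By (\ref{eq:follow}), the translate $w_i^{-1}o$ lies in $V_1\cap Z_0$ if $i$ marks the middle of the final block $a^{2m}$. It lies in $V_2\cap Z_0$ if $i$ marks the end of the initial block $a^mb$.

For $j\geq1$ and $\epsilon_1,\dots,\epsilon_j\in\{a,b\}$, consider the word
\[ w=b^2\,v\,\epsilon_1\,v\,\epsilon_2\cdots v\,\epsilon_j\,v . \]
By Lemma~\ref{lemma:rectangle}(2), $w$ fixes a periodic point $o_w\in R$. By (\ref{eq:follow}) this point follows the periodic sequence with $f_1\cdots f_{|w|}=w$. Let $\gamma_w$ be the corresponding closed orbit.

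The subword $b^2$ occurs exactly once in the cyclic word $w$. So the $|w|$ shifts of the sequence are distinct, and hence so are the lifts $w_i^{-1}o_w$ for $0\leq i<|w|$. There are $j+1$ copies of $v$ in $w$, so
\[ \crs(\gamma_w)\geq c_0(j+1)^2 . \]
In the notation of Lemma~\ref{lemma:horseshoe} we have $p_{|w|}=w\sigma(o_w)$, so $t_{|w|}$ is a nonzero multiple of the period of $\gamma_w$. By (\ref{eq:time}) this period is at most $T_0|w|\leq C_1j$, where $C_1$ is independent of $j$.

The $2^j$ points $o_w$ are distinct, since they follow distinct sequences. A closed orbit of period at most $C_1j$ has at most $C_2j$ lifts in $R$, for a constant $C_2$. So there are at least $2^j/(C_2j)$ distinct orbits $\gamma_w$. Taking $j=\lfloor T/C_1\rfloor$ proves the theorem.
\end{proof}

\Boxtheorem

\begin{proof}
By Proposition~\ref{prop:ends} we may apply Proposition~\ref{prop:product} with $Z=\cO$. A dense orbit of $\phi$ has a lift in $V_1$ and a lift in $V_2$. So there is $f\in\Gamma$ with $V_1\cap f^{-1}V_2\neq\emptyset$. Choose a nonempty open $V\subset V_1\cap f^{-1}V_2$ small enough that (\ref{eq:box}) holds for some $\varepsilon$ and $U$. For every closed orbit $\gamma$,
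\[ N_{V_1}(\gamma)\geq N_V(\gamma)\qquad\mbox{and}\qquad N_{V_2}(\gamma)\geq N_{fV}(\gamma)=N_V(\gamma). \]
Therefore $\crs(\gamma)\geq c_0N_V(\gamma)^2=c_0(2\varepsilon)^{-2}t_U(\gamma)^2$.

An orbit that is isotopic to its geodesic has $\crs(\gamma)=0$, so it avoids the union of the orbits that meet $U$. This union is open, and it is dense by (F4).
\end{proof}

\section{Applications}\label{section:applications}

\subsection{Typical closed orbits}

Anosov flows on $M$, and suspension flows of pseudo-Anosov homeomorphisms with constant return time, have Markov partitions \cite{Bo,FLP}. We use them in the following form (see \cite[Chapters 6 and 9]{PP}).

There are an irreducible subshift of finite type $(\Sigma,S)$, a H\"older function $r:\Sigma\to(0,\infty)$, and a continuous surjection $\Pi:\Sigma_r\to M$ that carries the suspension flow with roof $r$ to $\phi$. Let $P$ denote topological pressure, and let $h>0$ be the solution of $P(-hr)=0$. The number of closed orbits of $\Sigma_r$ of period at most $T$ is $e^{(h+o(1))T}$. Outside sets of closed orbits whose exponential growth rate is less than $h$, the map $\Pi$ induces a period-preserving bijection of closed orbits.

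\Genericcor

\begin{proof}
Suspension flows are quasigeodesic \cite{CT}, so Theorem~\ref{theorem:box} provides a set $U$ in both cases. The open set $\Pi^{-1}(U)$ contains $Y\times(t_0,t_0+\eta)$ for some nonempty cylinder $Y\subset\Sigma$ and $\eta>0$, where $0\leq t_0<t_0+\eta\leq r$ on $Y$. Let $\chi$ be the indicator function of $Y$.

The equilibrium state $\mu$ of the H\"older function $-hr-\chi$ has full support. By the variational principle,
\[ P(-hr-\chi)\leq P(-hr)-\mu(Y)<0 . \]
By continuity of pressure there is $h'\in(0,h)$ with $P(-h'r-\chi)<0$. Writing $r_k$ and $\chi_k$ for Birkhoff sums, we get
\[ C:=\sum_{k\geq1}\ \sum_{S^k\xi=\xi}e^{-h'r_k(\xi)-\chi_k(\xi)}<\infty . \]
Fix $0<\delta<h-h'$. A closed orbit of $\Sigma_r$ of period at most $T$ that visits $Y$ at most $\delta T$ times contributes at least $e^{-(h'+\delta)T}$ to this sum. So there are at most $Ce^{(h'+\delta)T}$ such orbits.

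It follows that all but an exponentially small proportion of the closed orbits $\gamma$ of $\phi$ of period at most $T$ satisfy $t_U(\gamma)\geq\eta\delta T$. Theorem~\ref{theorem:box} now gives the corollary.
\end{proof}

The same proof applies to any quasigeodesic pseudo-Anosov flow that has a coding as above.

\subsection{Infinite free homotopy classes}

Let $\phi$ be an $\R$-covered Anosov flow on $M$ with transversely orientable stable foliation. Every closed orbit is freely homotopic to infinitely many others \cite{Fe1}, so one might expect some member of each class to be isotopic to the geodesic. This is not the case.

\begin{corollary}
Let $\phi$ be such a flow, and let $U$ be as in Theorem~\ref{theorem:box}. If a closed orbit $\gamma$ meets $U$, then none of the infinitely many closed orbits freely homotopic to $\gamma$ is isotopic to a geodesic.
\end{corollary}

\begin{proof}
By \cite[Theorem A]{BF} all these orbits are isotopic to $\gamma$. An isotopy has no crossings, so they all have the same crossing distance as $\gamma$, which is positive.
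\end{proof}

For a flow with singular orbits that is not known to be quasigeodesic, we have proved Theorem~\ref{theorem:existence} but not Theorem~\ref{theorem:box}. The only missing ingredient is that $\cO$ has continuous ends. In the opposite direction, our results do not say whether any orbit survives the obstruction.

\begin{question}
Does every pseudo-Anosov flow on a closed hyperbolic 3-manifold have a closed orbit that is isotopic to its geodesic? Is there a flow with only finitely many isotopy classes of such orbits?
\end{question}

\end{document}
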